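\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\hyp}[4]{{}_2F_1\left(#1,#2;#3;#4\right)}

\begin{document}

\title[Quarter-Plane Walks and Elliptic Integrals]{A Short Proof of the
Hypergeometric Formulas for Walks in the Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nineteen models of small-step walks in the quarter plane have a generating
function that is D-finite but not algebraic. Bostan, Chyzak, van Hoeij, Kauers
and Pech proved, by large computer calculations, that these series are built
from algebraic functions and Gauss hypergeometric functions by iterated
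integration. We give a short proof by hand. It produces the same hypergeometric
functions, and shows that the integrals never need to be nested. We write the
generating function as a single complete elliptic integral and apply to it the
classical reduction to the three standard kinds. As a corollary, we also recover
by hand their determination of the algebraic series among the $19\times4$ usual
specializations.
\end{abstract}

\maketitle

\noindent{\bf MSC2020}: Primary 05A15; Secondary 33C05, 33E05.

\section{Introduction}

\paragraph{Context.}
Fix a set of steps $\cS\subseteq\{-1,0,1\}^2\setminus\{(0,0)\}$. Let
$q_{i,j;n}$ count the walks from $(0,0)$ to $(i,j)$ that take $n$ steps
from~$\cS$ and never leave~$\mathbb N^2$, and put
\[
 Q(x,y;t)=\sum_{i,j,n\ge0}q_{i,j;n}x^iy^jt^n .
\]
Bousquet-M\'elou and Mishna~\cite{BMM} reduced the study of these series to 79
models. It is now known that $Q$ is D-finite for 23 of them, and algebraic for 4
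of these~23. We are concerned with the other~19. A bar will denote a reciprocal,
and we write
\[
 S(x,y)=\sum_{(i,j)\in\cS}x^iy^j=A_1(x)\,y+A_0(x)+A_{-1}(x)\,\bar y,
 \qquad s=x+\bar x .
\]
Table~\ref{tab} lists the models in this notation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccc|cc|cc|}
\hline
case & $A_1$ & $A_0$ & $A_{-1}$ & $\lambda$ & $w$ & $b$ & $e$\\
\hline
1 & $1$ & $s$ & $1$ & $1/2$ & $16t^2$ & $1-8t^2$ & $16t^4$\\
2 & $s$ & $0$ & $s$ & $1/2$ & $16t^2$ & & \\
3 & $s+1$ & $0$ & $s+1$ & $1/4$ & $64t^2/(1+12t^2)^2$ & $1+12t^2$ & $16t^2$\\
4 & $s+1$ & $s$ & $s+1$ & $1/2$ & $16t(1+t)/(1+4t)^2$ & $1+8t^2$ & $16t^2(1+t)^2$\\
5 (15) & $s$ & $0$ & $1$ & $1/4$ & $64t^4$ & $1$ & $16t^4$\\
6 (16) & $s$ & $s$ & $1$ & $1/4$ & $64t^3(1+t)/(1-4t^2)^2$ & $1-4t^2$ & $16t^3(1+t)$\\
7 (11) & $s+1$ & $0$ & $1$ & $1/2$ & $16t^2/(1+4t^2)$ & $1-4t^2$ & $16t^4$\\
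8 (12) & $s+1$ & $s$ & $1$ & $1/4$ & $64t^3(1+2t)/(1-8t^2)^2$ & $1-8t^2$ & $16t^3(1+2t)$\\
9 (13) & $s+1$ & $0$ & $s$ & $1/4$ & $64t^2(1+t^2)/(1+16t^2)^2$ & $1+16t^2$ & $16t^2(1+t^2)$\\
10 (14) & $s+1$ & $s$ & $s$ & $1/4$ & $64t^2(1+t+t^2)/(1+12t^2)^2$ & $1+12t^2$ & $16t^2(1+t+t^2)$\\
\hline
17 & $1$ & $\bar x$ & $x$ & $1/3$ & $27t^3$ & & \\
18 & $1+\bar x$ & $s$ & $1+x$ & $1/3$ & $27t^2(1+2t)$ & & \\
19 & $\bar x$ & $s$ & $x$ & $1/2$ & $16t^2$ & $1-8t^2$ & $16t^4$\\
\hline
\end{tabular}
\medskip
\caption{The models, numbered as in~\cite{BCHKP}. A case in parentheses is
obtained by exchanging $A_1$ and~$A_{-1}$. The columns $b$ and $e$ serve only in
the proof of Lemma~\ref{lem:F}.}
\label{tab}
\end{table}

\paragraph{Contributions.}
Bostan, Chyzak, van Hoeij, Kauers and Pech~\cite[Theorem~1]{BCHKP} proved that,
for each of these models, $Q$ is a finite sum of iterated integrals of products
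of algebraic functions and series $\hyp abc{w(t)}$, with $c\in\mathbb N$ and
$w\in\bQ(t)$. This confirmed a conjecture of Bostan and Kauers~\cite{BK}. We
prove the result without a computer, in the following sharper form.

\begin{thm}\label{thm:main}
For any of the 19 models, take $\lambda$ and $w$ from Table~\ref{tab} and set
\[
 H_0=\hyp{\lambda}{1-\lambda}{1}{w},\qquad
 H_1=\hyp{\lambda+1}{2-\lambda}{2}{w}.
\]
There are finitely many Laurent series $a_i,b_i,c_i$ in~$t$, algebraic over
$\bQ(x,y,t)$, such that
\begin{equation}\label{eq:main}
 Q(x,y;t)=a_0+b_0H_0+c_0H_1+\sum_{i\ge1}a_i\int(b_iH_0+c_iH_1)\,dt .
\end{equation}
\end{thm}

As in~\cite{BCHKP}, the sign $\int$ denotes termwise integration of a Laurent
series with no term in~$t^{-1}$. Our parameters and arguments are exactly those
of~\cite[Table~2]{BCHKP}. The same method gives the second theorem of that paper.

\begin{thm}\label{thm:trans}
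For the 19 models and $\alpha,\beta\in\{0,1\}$, the only algebraic series
$Q(\alpha,\beta;t)$ are
\begin{align*}
 Q(1,1;t)&=\frac{1-t-\sqrt{(1+t)(1-3t)}}{2t^2}&&\text{in case 17},\\
 Q(1,1;t)&=\frac{1-2t-\sqrt{(1+2t)(1-6t)}}{8t^2}&&\text{in case 18},\\
 Q(1,0;t)=Q(0,1;t)&=\frac{(1-6t)^{3/2}(1+2t)^{1/2}-1+8t-4t^2}{32t^3}
   &&\text{in case 18}.
\end{align*}
The series $Q(x,y;t)$, $Q(x,0;t)$ and $Q(0,y;t)$ are transcendental in all cases.
\end{thm}

We do not recompute the explicit differential operators of~\cite{BCHKP}, which
our proofs do not need, and we do not discuss asymptotics.

\paragraph{Methodology.}
The proof in~\cite{BCHKP} represents $Q$ as a double residue, with the help of a
theory of series supported in cones. Then, model by model, a computer finds
differential operators by creative telescoping, factors them, and solves the
factors. That the factors are always solvable is an outcome of the computation.

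We observe instead that one of the two residues amounts to solving a quadratic
equation. The remaining one is a complete elliptic integral, involving the square
root of a polynomial $D(u)$ of degree 3 or~4 whose coefficients depend on $t$
alone. Partial fractions reduce it to integrals of the first, second and third
kinds. The first two kinds span a space of dimension two, with basis $H_0,H_1$.
An integral of the third kind, normalized to have residue~1, falls into this
space after one differentiation in~$t$. This accounts for the shape
of~\eqref{eq:main}, and for the fact that $w$ is independent of $x$ and~$y$.

\paragraph{Previous work.}
The tools we use are classical; our contribution is their application to these
two theorems.

\medskip\noindent\emph{Positive parts and residues.}
Lemma~\ref{lem:reflect} is a form of the orbit-sum formula of Bousquet-M\'elou
and Mishna~\cite[Prop.~8]{BMM}, which is also the starting point
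of~\cite{BCHKP}. We prove it by the reflection principle, in the spirit
of~\cite{GZ}. That the positive part in $y$ alone is algebraic is noted
in~\cite[Prop.~1]{BMM}. Encoding positive parts by residues, so as to allow
specialization, is an idea used in~\cite{BCHKP}. Our residue is taken in a field
of iterated Laurent series, as in~\cite{Xin}.

\medskip\noindent\emph{Elliptic integrals.}
The reduction in Lemma~\ref{lem:reduce} goes back to Legendre and Hermite;
see~\cite[\S22.7]{WW}, and~\cite{CKK} for its modern algorithmic form.
Lemma~\ref{lem:third} is a version of the classical differentiation formulas for
the complete integral of the third kind~\cite[\S19.4]{NIST}. For walks,
Raschel~\cite{Raschel} obtained integral representations of $Q$ from boundary
value problems. Dreyfus, Elvey Price and Raschel~\cite{DEPR} use elliptic
functions to decide, for weighted models, when $Q(x,y;t)$ is D-finite and when it
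is algebraic. We know of no earlier proof of Theorem~\ref{thm:main} in any form
other than that of~\cite{BCHKP}.

\medskip\noindent\emph{Transcendence.}
For the trivariate series, transcendence is also proved in~\cite{FR,DEPR}; this
does not settle the specializations, which~\cite{BCHKP} treats by running
Kovacic's algorithm on factors of the computed operators. The two formulas for
$Q(1,1;t)$ in Theorem~\ref{thm:trans} are proved in~\cite[\S5.2]{BMM}, and we
quote them. They are the only results on walks that we take from the literature,
and they play no part in Theorem~\ref{thm:main}.

\medskip
Section~\ref{sec:king} illustrates the method on one model.
Sections~\ref{sec:elliptic} and~\ref{sec:proof1} prove Theorem~\ref{thm:main},
and Section~\ref{sec:proof2} proves Theorem~\ref{thm:trans}.

\section{A Worked Example: King Walks by Hand}\label{sec:king}

In case 4, all eight steps are allowed. Put $P=1+t(s+2)$ and $R=1-t(3s+2)$. The
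equation $tS(x,y)=1$ has the power series root
$y=Y=(1-ts-\sqrt{PR})/(2t(s+1))$. By Lemma~\ref{lem:reflect} below, $xQ(x,1;t)$
consists of the terms with positive exponent of $x$ in $(x-\bar x)C$, where
\[
 C=\frac{1-Y}{R}=\frac{\sqrt{P/R}-1}{2t(s+1)} .
\]
At $x=1$ these terms telescope, leaving
$Q(1,1;t)=[x^0]C+[x^1]C=[x^0](1+s/2)C$. One differentiation removes the
denominator $s+1$: we have $\partial_t(tC)=P^{-1/2}R^{-3/2}$. Averaging over
$|x|=1$ gives, for small real~$t$,
\[
 \frac{d}{dt}\bigl(tQ(1,1;t)\bigr)
 =\frac1{2\pi}\int_{-2}^2\sqrt{\frac{2+s}{2-s}}\,\frac{ds}{P^{1/2}R^{3/2}}
 =\frac{2}{\pi(1+4t)^3}\int_0^1\sqrt{\frac v{1-v}}\,\frac{dv}{(1-wv)^{3/2}} .
\]
Here $w=16t(1+t)/(1+4t)^2$ and $v=(1+4t)(s+2)/(4P)$, so that $1-v=(2-s)/(4P)$
and $1-wv=R/((1+4t)P)$. The last integral is Euler's representation of a
${}_2F_1$, and we obtain the formula of~\cite{BCHKP}:
\[
 Q(1,1;t)=\frac1t\int\frac1{(1+4t)^3}\,
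 \hyp{\tfrac32}{\tfrac32}{2}{\frac{16t(1+t)}{(1+4t)^2}}dt .
\]

\section{Generating Functions as Complete Elliptic Integrals}\label{sec:elliptic}

\subsection{Walks as a single residue}

Define the following elements of $\bQ[x,\bar x][[t]]$:
\[
 \Delta=(1-tA_0)^2-4t^2A_1A_{-1},\qquad
 M=\frac{1-tA_0-\sqrt\Delta}{2tA_1A_{-1}}=\frac{2t}{1-tA_0+\sqrt\Delta},\qquad
 Y=A_{-1}M .
\]
Then $M=t(1+A_0M+A_1A_{-1}M^2)$, and therefore
\begin{equation}\label{eq:factor}
 1-tS=\frac tM\,(1-Y\bar y)(1-A_1My).
\end{equation}
Set
\[
 G(x,y)=\frac{f(x,y)-f(x,Y)}{1-tS(x,y)},\qquad
 f(x,y)=\begin{cases}
 (x-\bar x)y&\text{in cases 1--16},\\
 (x+\bar x^2)y-\bar xy^2&\text{in cases 17, 18},\\
 (x-\bar x^3)y-(\bar x-\bar x^3)y^2&\text{in case 19}.
 \end{cases}
\]

\begin{lem}\label{lem:reflect}
The series $G$ lies in $y\,\bQ[x,\bar x,y][[t]]$, and its terms with positive
exponent of $x$ add up to $xyQ(x,y;t)$.
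\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:factor}, because $y-Y$ divides
$f(x,y)-f(x,Y)$.

Next, $[x^0]G=0$. In cases 1--16 this holds because $G(\bar x,y)=-G(x,y)$. In
cases 17--19, let $y'$ be the monomial $\bar yA_{-1}/A_1$. As $S(x,y')=S(x,y)$,
we have $G(x,y)-G(x,y')=N/(1-tS)$, where $N=f(x,y)-f(x,y')$ equals
\begin{align*}
 &(xy-\bar xy^2)+(\bar x^2y-x^2\bar y)+(x\bar y^2-\bar x\bar y)
   &&\text{in cases 17, 18},\\
 &(xy-\bar xy^2)+(\bar x^3y^2-x^3\bar y)+(x^3\bar y^2-\bar x^3y)
   +(\bar x\bar y-x\bar y^2)&&\text{in case 19}.
\end{align*}
The involution $x\mapsto\bar xy$ fixes $S$ and the powers of~$y$, and changes the
sign of each parenthesis. Hence $[x^0]\,N/(1-tS)=0$. Since $G(x,y')$ contains
only negative powers of~$y$, we get $[x^0]G=0$ again.

Thus the coefficients $g_{i,j}=[x^iy^j]G$ vanish if $i=0$ or $j=0$. For
$i,j\ge1$, the identity $G=f(x,y)-f(x,Y)+tSG$ gives
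\[
 g_{i,j}=\mathbf 1_{i=j=1}+t\sum_{(k,l)\in\cS}g_{i-k,j-l}.
\]
This recursion counts the walks that start at $(1,1)$ and keep both coordinates
positive.
\end{proof}

Let $\bK$ be the algebraic closure of $\bQ(x,y)$, which we embed in $\mathbb C$
when we use analysis. Let $\cA$ be the algebraic closure of $\bK(t)$, realized
as a field of Puiseux series in~$t$. A prime on a series in $t$ denotes~$d/dt$.
From now on we write $A_i,s,\Delta,M,Y$ in a new variable $u$ in place of~$x$,
and we put
\[
 D=u^2\Delta\in\bQ[t][u],\qquad \sqrt D=u\sqrt\Delta .
\]
\emph{As a polynomial in $u$, $D$ has degree 3 or 4 and only simple roots.}
Indeed, a repeated factor of $\Delta$ in $\bQ[u,\bar u,t]$ would involve~$t$,
since $\Delta=1$ at $t=0$; but the discriminant of $\Delta$ with respect to $t$
is $16A_1A_{-1}\ne0$. Moreover, Table~\ref{tab} shows that $\Delta$ contains both
positive and negative powers of~$u$.

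If $\omega$ is a Puiseux series in $t$ with coefficients in $\bK(u)$, expand each
coefficient at $u=\infty$ and let $\Res\omega$ be the coefficient of~$u^{-1}$.
Such series form a field, which contains $\cA(u,\sqrt D)$. The map $\Res$ is
$\cA$-linear, commutes with~$\partial_t$, and vanishes on derivatives with
respect to~$u$.

For $\alpha\in\bK$, the value of $\Res u^{i-1}/(u-\alpha)$ is $\alpha^{i-1}$ if
$i\ge1$, and $0$ otherwise. Applying this to $G(u,y)/y$, we deduce from
Lemma~\ref{lem:reflect} that, for all $\alpha,\beta\in\bK$,
\begin{equation}\label{eq:res}
 Q(\alpha,\beta;t)=\Res\omega_{\alpha,\beta},\qquad
 \omega_{\alpha,\beta}
 =\frac{f(u,\beta)-f(u,Y)}
       {u(u-\alpha)\bigl(\beta-t(A_1\beta^2+A_0\beta+A_{-1})\bigr)}
 \in\cA(u,\sqrt D).
\end{equation}
In particular, we may take $(\alpha,\beta)=(x,y)$.

\subsection{The integral of the first kind}

Put $F=\Res1/\sqrt D$. By the binomial theorem,
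\[
 F=[u^0]\,\Delta^{-1/2}=\sum_{n\ge0}t^n\,[x^0y^0]\,S(x,y)^n .
\]

\begin{lem}\label{lem:F}
We have $F=\phi H_0$ for an algebraic series $\phi\in1+t\bQ[[t]]$.
\end{lem}

\begin{proof}
Leave aside cases 2, 17 and 18 for the moment. Then
$\Delta=\delta_0+\delta_1s+\delta_2s^2$ with $\delta_i\in\bQ[t]$, and
Table~\ref{tab} lists
\[
 b=\delta_0-4\delta_2,\qquad e=\delta_1^2-4\delta_0\delta_2 .
\]
Let $a$ and $c$ be the values of $\Delta$ at $s=2$ and $s=-2$, and put
$W=1-ac/b^2=4e/b^2$. For small real~$t$, average over $|u|=1$, substitute
$s=2(1-r)/(1+r)$, and then $r=av/(b(1-v))$:
\[
 F=\frac1\pi\int_{-2}^2\frac{ds}{\sqrt{(4-s^2)\Delta}}
  =\frac1\pi\int_0^\infty\frac{dr}{\sqrt{r(a+2br+cr^2)}}
  =\frac1{\pi\sqrt b}\int_0^1\frac{dv}{\sqrt{v(1-v)(1-Wv^2)}} .
\]
Termwise integration gives
\[
 F=b^{-1/2}\sum_{n\ge0}\frac{(\frac12)_n}{n!}\,\frac{(\frac12)_{2n}}{(2n)!}\,W^n
  =b^{-1/2}\,\hyp{\tfrac14}{\tfrac34}{1}{W}.
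\]
In the rows with $\lambda=1/4$ we have $W=w$. In those with $\lambda=1/2$ we have
$W=w^2/(2-w)^2$, and we apply the quadratic transformation~\cite[(3.1.7)]{AAR}
\[
 \hyp{\tfrac14}{\tfrac34}{1}{\frac{w^2}{(2-w)^2}}
 =\Bigl(1-\frac w2\Bigr)^{1/2}\hyp{\tfrac12}{\tfrac12}{1}{w}.
\]

In the three remaining cases, $F=H_0$. Indeed, $F=\sum_n\binom{2n}n^2t^{2n}$ in
case~2 and $F=\sum_n\frac{(3n)!}{n!^3}t^{3n}$ in case~17. In case~18 we have
$S+2=(1+x)(1+\bar y)(1+\bar xy)$, so that
\[
 [x^0y^0](S+2)^n=\sum_k\binom nk^3
 =\sum_k\binom{n+k}{3k}\frac{(3k)!}{k!^3}\,2^{n-2k},
\]
the second equality being MacMahon's identity~\cite[p.~122]{MacMahon}. Multiplying
by $t^n/(1+2t)^{n+1}$ and summing over $n$ gives
$F=\sum_k\frac{(3k)!}{k!^3}\,t^{2k}(1+2t)^k$.
\end{proof}

Since $H_0'=\lambda(1-\lambda)w'H_1$, we have
\[
 V:=\cA F+\cA F'=\cA H_0+\cA H_1 .
\]

\begin{lem}\label{lem:indep}
The series $1,F,F'$ are linearly independent over~$\cA$.
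\end{lem}

\begin{proof}
Take $w$ as the variable and put $h(w)=\hyp{\lambda}{1-\lambda}1w$. A nontrivial
relation would give one of the form $p_0+p_1h+p_2\,dh/dw=0$, with algebraic
functions $p_i(w)$. Near $w=1$, Gauss' connection formula~\cite[(15.8.10)]{NIST}
reads
\[
 h(w)=-\frac{\sin\pi\lambda}{\pi}\,h(1-w)\log(1-w)+(\text{a holomorphic function}).
\]
Continue the relation around $w=1$ until the $p_i$ return to their initial
branches, and subtract. We get $p_1h(1-w)+p_2\frac d{dw}\bigl(h(1-w)\bigr)=0$,
so the logarithmic derivative of $h$ is algebraic. But as $w\to1$ it is
equivalent to $1/((w-1)\log(1-w))$, which is impossible for an algebraic
function.
\end{proof}

\subsection{Integrals of the second and third kinds}

For $q\in\cA(u)$ we have
\[
 \partial_u\frac q{\sqrt D}=\frac{T(q)}{D^{3/2}},\qquad\text{where}\quad
 T(q)=D\,\partial_uq-\tfrac12\,q\,\partial_uD .
\]

\begin{lem}\label{lem:second}
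For $0\le k\le4$, the series $\Res u^k/D^{3/2}$ lies in $\bQ(t)F+\bQ(t)F'$.
\end{lem}

\begin{proof}
Consider the linear map $p\mapsto\Res p/D^{3/2}$ on the five-dimensional space of
polynomials in $\bQ(t)[u]$ of degree at most~4. The polynomials
$T(1),T(u),T(u^2)$ belong to this space, because the terms in $u^5$ cancel, and
they lie in the kernel. They are independent: $T(q)=0$ means that $q^2/D$ does
not depend on~$u$, which forces $q=0$. So the image has dimension at most~2. It
contains the independent series $F$ and $F'$, obtained from $p=D$ and
$p=-\frac12\partial_tD$.
\end{proof}

For $\xi\in\cA$ with $D(\xi)\ne0$, and for $\xi=\infty$ if $d=[u^4]D$ is nonzero,
choose square roots in $\cA$ and define
\[
 \eta_\xi=\frac{\sqrt{D(\xi)}}{(u-\xi)\sqrt D},\qquad
 \eta_\infty=\frac{\sqrt d\;u}{\sqrt D}.
\]

\begin{lem}\label{lem:third}
Each series $\Res\eta_\xi$ has its derivative in~$V$. For every $\xi\in\cA$, the
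series $\Res1/(u-\xi)$ is constant.
\end{lem}

\begin{proof}
For $\xi\in\cA$, the derivation $\partial=\partial_t+\xi'\partial_u$ kills
$u-\xi$ and satisfies $\Res\partial\omega=(\Res\omega)'$. This proves the second
claim. Put $\dot D=\partial D$, a polynomial in $u$ of degree at most~4. The
derivative of $D(\xi)$ with respect to $t$ is $\dot D(\xi)$, and so
\[
 \partial\eta_\xi=\frac1{2\sqrt{D(\xi)}}\cdot
   \frac{\dot D(\xi)D-D(\xi)\dot D}{u-\xi}\cdot\frac1{D^{3/2}},
 \qquad
 \partial_t\eta_\infty=\frac1{2\sqrt d}\cdot u\,(d'D-d\,\partial_tD)\cdot
   \frac1{D^{3/2}} .
\]
Both middle factors are polynomials in $u$ of degree at most~4, and
Lemma~\ref{lem:second} applies.
\end{proof}

\begin{lem}\label{lem:reduce}
Every $\omega\in\cA(u,\sqrt D)$ can be written as a finite sum
\begin{equation}\label{eq:reduce}
 \omega=\partial_u\Bigl(q_0+\frac{q_1}{\sqrt D}\Bigr)+\frac p{D^{3/2}}
   +\sum_\xi\frac{\mu_\xi}{u-\xi}+\sum_\xi\nu_\xi\,\eta_\xi ,
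\end{equation}
with $q_0,q_1\in\cA(u)$, $\mu_\xi,\nu_\xi\in\cA$, and $p\in\cA[u]$ of degree at
most~4.
\end{lem}

\begin{proof}
Write $\omega=r_0+r_1/D^{3/2}$ with $r_0,r_1\in\cA(u)$. The partial fraction
expansion of $r_0$ gives $q_0$ and the~$\mu_\xi$. It remains to reduce $r_1$ by
subtracting terms $T(q)$ and multiples of the $D^{3/2}\eta_\xi$.

For $m\ge1$, the only finite pole of $T((u-\xi)^{-m})$ is~$\xi$. Its order is
exactly $m+1$ if $D(\xi)\ne0$, and exactly $m$ if $\xi$ is a (simple) root
of~$D$. So we may assume that the finite poles of $r_1$ are simple and are not
roots of~$D$. We remove them with the~$\eta_\xi$, and are left with a polynomial.
For $m\ge3$, the degree of $T(u^m)$ is exactly $m-1+\deg D$, so we can lower the
degree of this polynomial to at most $1+\deg D$. If $\deg D=4$, we finally remove
the term in $u^5$ with~$\eta_\infty$.
\end{proof}

\section{Results}

\subsection{The hypergeometric formulas}\label{sec:proof1}

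\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\Res$ to~\eqref{eq:reduce}, with $\omega=\omega_{x,y}$. The left-hand side
gives $Q(x,y;t)$, by~\eqref{eq:res}. By Lemmas~\ref{lem:second}
and~\ref{lem:third}, the four terms on the right give respectively zero, an
element of~$V$, an element of~$\cA$, and an $\cA$-linear combination of
primitives of elements of~$V$. As $V=\cA H_0+\cA H_1$, this is~\eqref{eq:main}.

It only remains to see that no fractional power of $t$ occurs. The finite poles
$\xi$ met in the reduction are among $0$, $x$, the zeros of~$A_1$, and the roots
of $u(1-tS(u,y))$. The last polynomial is quadratic in $u$, with discriminant
$1+O(t)$, so all these points lie in $\bK((t))$. So do the square roots that we
need: $D(0)$ and $d$ are constant multiples of~$t^2$; we have
$\Delta(\xi)=1+O(t)$ for $\xi\in\bK^*$; and $\Delta=t^2(A_1y-A_{-1}\bar y)^2$
wherever $tS(u,y)=1$. Thus the whole computation takes place in Laurent series.
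Each integrand in~\eqref{eq:main} is the derivative of such a series, and hence
has no term in~$t^{-1}$.
\end{proof}

\subsection{Algebraic and transcendental specializations}\label{sec:proof2}

Let $\omega=r_0+r_1/D^{3/2}\in\cA(u,\sqrt D)$ and $\xi\in\cA\cup\{\infty\}$.
Expand the two branches $r_0\pm r_1/D^{3/2}$ at $\xi$, in powers of $u-\xi$ (of
$1/u$ if $\xi=\infty$) with coefficients in~$\cA$. Half-integer exponents may
occur. We call the two coefficients of $(u-\xi)^{-1}$ (of $u^{-1}$ if
$\xi=\infty$) the \emph{local residues} of $\omega$ at~$\xi$. Let
$\cR(\omega)\subset\cA$ be the $\bK$-span of all the local residues; it has
finite dimension.

\begin{lem}\label{lem:test}
If\/ $\Res\omega$ is algebraic, then it belongs to $\cR(\omega)$.
\end{lem}

\begin{proof}
In~\eqref{eq:reduce}, the first two terms have zero local residues everywhere,
while $\eta_\xi$ has local residues $\pm1$ at $\xi$ and $0$ elsewhere. Hence
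$\mu_\xi$ and $\nu_\xi$ are the half-sum and the half-difference of the local
residues of $\omega$ at~$\xi$. By Lemmas~\ref{lem:second} and~\ref{lem:third},
\[
 \Res\omega=g+\sum_i\rho_iJ_i,\qquad
 g\in V,\quad\rho_i\in\cR(\omega),\quad J_i'\in V .
\]
Taking the Wronskian with a basis of $\cR(\omega)$ defines an operator
$L\in\cA\langle\partial_t\rangle$ whose kernel in $\cA$ is~$\cR(\omega)$. The
space $V$ is stable under differentiation, by the hypergeometric equation. Since
$L\rho_i=0$, Leibniz' rule gives $L(\rho_iJ_i)\in V$. So if $\Res\omega\in\cA$,
then $L(\Res\omega)$ lies in $V\cap\cA$, which is zero by Lemma~\ref{lem:indep}.
\end{proof}

Put $z=1/t$. Most of the local residues that concern us are polynomials in~$z$.

\begin{lem}\label{lem:poly}
Let $P\in\bQ[u,\bar u,z,M]$.
\emph{(i)} If the expansions of $r\in\bQ(u,z)$ at $u=0$ and $u=\infty$ have
coefficients in $\bQ[z]$, then the local residues of $rP$ at these two points lie
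in~$\bK[z]$.
\emph{(ii)} We have $\cR(P)\subset\bK[z]$.
\end{lem}

\begin{proof}
Since $z^2D\in\bQ[u,z]$, we can write $P=p_0+p_1z\sqrt D$ with
$p_0,p_1\in\bQ(u)[z]$. The coefficients of $u^0$ and $u^4$ in $z^2D$ are
constants. So at $0$ and at $\infty$, the expansion of $z\sqrt D$ either has
coefficients in $\bK[z]$, or has no integer exponent and contributes nothing.
This proves~(i). Any other pole of $P$ is a zero of $A_1A_{-1}$. At such a point
one branch of $M=2t/(1-tA_0\pm\sqrt\Delta)$ is regular. Hence one local residue
vanishes, and the other is the residue of $2p_0$, which lies in~$\bK[z]$.
\end{proof}

We now prove Theorem~\ref{thm:trans}. Its last assertion follows from the
transcendence of $Q(0,0;t)$, since setting $x$ or $y$ to $0$ preserves
algebraicity. The specializations fall into three groups.

\subsubsection{$Q(0,0;t)$ in all cases, $Q(1,0;t)$ in cases 1--16, and all of case 19}
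We have
\[
 \omega_{\alpha,0}=\frac{z\,f(u,A_{-1}M)}{A_{-1}\,u(u-\alpha)} .
\]
This lies in $\bQ[u,\bar u,z,M]$ if $\alpha=0$. It also does for $\alpha=1$ in
cases 1--16 and~19, where $u-1$ divides $f(u,y)$. Next, put
\[
 \kappa=\frac{u-\bar u}{u(u-\alpha)},
\]
which is $\bar u-\bar u^3$ for $\alpha=0$ and $\bar u+\bar u^2$ for $\alpha=1$.
In case~19,
\[
 f(u,1)-f(u,Y)=(u-\bar u)(1-sM+M^2)=(u-\bar u)(z-2s)M,
\]
so $\omega_{\alpha,1}=z\kappa M$ lies in the same ring. If one of the series of
this group were algebraic, Lemmas~\ref{lem:test} and~\ref{lem:poly}(ii) would
make it a polynomial in~$1/t$, hence a constant. But every model has a nonempty
walk ending at the origin.

\subsubsection{$Q(0,1;t)$ and $Q(1,1;t)$ in cases 1--16}
Write $\langle g\rangle=\Res\kappa g$, so that
\[
 \langle1\rangle=1,\qquad\langle s\rangle=\alpha,\qquad
 \langle s^2\rangle=1+\alpha .
\]
Regard the $A_i$, their sum $S_1=A_1+A_0+A_{-1}$, and $E=A_1-A_{-1}$ as affine
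functions of~$s$. Let $B\ge1$ be the slope of $S_1$ and $\theta B$ that of~$A_1$,
so that $0\le\theta\le1$. Define $\sigma\in\bQ[z]$ by $S_1(\sigma)=z$, and
$X=O(t)$ by $X+\bar X=\sigma$. From
$(\bar X-X)/(\sigma-s)=\sum_{k\in\mathbb Z}X^{|k|}u^k$ we get
\[
 m:=\Bigl\langle\frac1{\sigma-s}\Bigr\rangle=\frac1{\bar X-\alpha}.
\]
By~\eqref{eq:res}, and because $A_1(\sigma)=A_1+\theta(z-S_1)$,
\begin{equation}\label{eq:Phi}
 \Phi:=A_1(\sigma)\,t\,Q(\alpha,1;t)
 =\frac{A_1(\sigma)}B\Bigl\langle\frac{1-Y}{\sigma-s}\Bigr\rangle
 =\Bigl\langle\frac{A_1(1-Y)}{z-S_1}+\theta(1-Y)\Bigr\rangle .
\end{equation}
Consider the local residues of the last integrand, including its factor~$\kappa$.
The function $A_1Y=(z-A_0-z\sqrt\Delta)/2$ has no pole except at $0$
and~$\infty$. So by Lemma~\ref{lem:poly} they lie in $\bK[z]$, except possibly at
$u=X^{\pm1}$, where $s=\sigma$. There the quadratic equation for $Y$ becomes
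$(Y-1)(A_1Y-A_{-1})=0$, that is,
\begin{equation}\label{eq:two}
 A_1(1-Y)\in\{0,E(\sigma)\}\qquad\text{when }s=\sigma .
\end{equation}
The local residues at $X^{\pm1}$ are therefore $0$ and
$-E(\sigma)/(B(X^{\pm1}-\alpha))$. Moreover, $1/(X-\alpha)+1/(\bar X-\alpha)$ is
$\sigma$ or~$-1$. Suppose now that $Q(\alpha,1;t)$ is algebraic. Then
Lemma~\ref{lem:test} provides $c\in\bK$ such that
\begin{equation}\label{eq:c}
 B\Phi\equiv c\,E(\sigma)\,m\pmod{\bK[z]} .
\end{equation}

\emph{We may take $c\in\{0,1\}$.} This is clear if $E=0$. Otherwise
Table~\ref{tab} shows that $A_1(2)\ne A_{-1}(2)$, so that
$A_0+2\sqrt{A_1A_{-1}}<S_1$ at $s=2$. Hence $Y$, a power series in $s$ and $t$
with nonnegative coefficients, converges in an open polydisc containing
$(s,t)=(2,1/S_1(2))$. For real $\sigma>2$, the brackets are integrals over
$|u|=1$. For $\sigma$ close to~2, formula~\eqref{eq:Phi} thus gives
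\[
 B\Phi=A_1(\sigma)\bigl(1-Y|_{s=\sigma}\bigr)\,m
  +A_1(\sigma)\Bigl\langle\frac{Y|_{s=\sigma}-Y}{\sigma-s}\Bigr\rangle .
\]
The last term is holomorphic at $\sigma=2$, where $m$ has a branch point.
Comparing with~\eqref{eq:c} and using~\eqref{eq:two} gives $c\in\{0,1\}$.

Now $E(\sigma)m$ differs from $B\langle E/(z-S_1)\rangle$ by a constant. Using
$Y=A_{-1}t+A_{-1}A_0t^2+\cdots$, extract the coefficient of $t^2$
in~\eqref{eq:c}. We find
\[
 \langle A^2\rangle+\langle AA_0\rangle=\theta\,\langle A_{-1}A_0\rangle,
 \qquad\text{with } A=A_1\text{ if }c=0,\quad A=A_{-1}\text{ if }c=1 .
\]
All three brackets are nonnegative, and $\langle A^2\rangle>0$. As $\theta\le1$,
this excludes $c=1$. If $c=0$, the right-hand side can be positive only when
$A_0=s$ and $A_1\in\{s,s+1\}$. But then the left-hand side is at least
$2\langle s^2\rangle=2+2\alpha$, while the right-hand side is at most
$\langle s^2+s\rangle=1+2\alpha$. So $Q(\alpha,1;t)$ is transcendental.

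\subsubsection{The remaining series in cases 17 and 18}
The two formulas for $Q(1,1;t)$ are those of~\cite[\S5.2]{BMM}. Put
$\Sigma=Q(1,0;t)+Q(0,1;t)$. Counting the ways to extend a walk by one step gives
\[
 (1-3t)Q(1,1;t)=1-t\Sigma\quad\text{in case 17},\qquad
 (1-6t)Q(1,1;t)=1-2t\Sigma\quad\text{in case 18}.
\]
Case 18 is symmetric in $x$ and~$y$, so $Q(1,0;t)=Q(0,1;t)=\Sigma/2$, which is
the announced formula.

In case 17, $\Sigma$ is algebraic, so it suffices to show that $Q(1,0;t)$ is not.
The poles of $\omega_{1,0}=zf(u,Y)/(u^2(u-1))$ are among $0$, $1$ and~$\infty$.
At $0$ and $\infty$ the local residues lie in $\bK[z]$, by
Lemma~\ref{lem:poly}(i). At $u=1$ they are $z(2Y-Y^2)=z(1+(3-z)Y)$, where $Y$ is
either root of $Y^2-(z-1)Y+1=0$. Their sum lies in $\bK[z]$, and the root
$Y=tQ(1,1;t)$ gives~$\Sigma$. If $Q(1,0;t)$ were algebraic, Lemma~\ref{lem:test}
would thus give $Q(1,0;t)\equiv c\Sigma\pmod{\bK[z]}$ for some constant~$c$. This
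contradicts the expansions $Q(1,0;t)=1+t^2+\cdots$ and $\Sigma=2+t+2t^2+\cdots$,
and Theorem~\ref{thm:trans} is proved.\qed

\end{document}
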